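\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Exactly one multifractal level set of a stationary planar cascade is connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which multifractal level sets of a stationary planar cascade are connected. For sums of independent rescaled copies of a finite-range field with exponential moments, we show that there is a single deterministic thickness $\alpha_*$ whose level set is a.s.\ connected, and that the whole complement of this set is a.s.\ totally disconnected. The same holds for the local dimension of the associated multiplicative chaos. The proof uses neither Gaussianity, nor positive association, nor any rotation or reflection symmetry. The value $\alpha_*$ is zero for centered Gaussian fields, but it is not determined by the covariance: there are isotropic log-correlated planar fields whose thick points contain curves while their typical points are totally disconnected.
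\end{abstract}

\section{Introduction}

Multiplicative cascades were introduced by Mandelbrot \cite{Man} to describe intermittent dissipation in turbulence. Their translation invariant versions include Gaussian multiplicative chaos \cite{Kah85}, products of Poissonian pulses \cite{BM} and more general log-infinitely divisible measures \cite{BaMu,Cha,RSV}. A cascade splits space into level sets according to its local rate of growth, and multifractal analysis has described the size of these sets in great detail.

Much less is known about their shape. When the weights take only the values $0$ and a constant, one obtains fractal percolation, whose connectivity transition was established by Chayes, Chayes and Durrett \cite{CCD}; see \cite{BC} for Poissonian models. When the weights do not vanish, the support is the whole space, and the question becomes: which level sets contain non-trivial connected sets? As far as we know, in the plane this has been answered only for the Gaussian free field (GFF) and its continuous perturbations. Here we answer it for a general class of stationary planar cascades.

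\subsection{Level sets of a cascade and main results}

We call a random function $\psi:\R^2\to\R$ a \emph{layer} if it is measurable and separable, and
\begin{itemize}
\item[(L1)] its law is invariant under translations;
\item[(L2)] it has finite range: for some $\rho<\infty$, its restrictions to any two sets at distance larger than $\rho$ are independent;
\item[(L3)] $\EE[\exp(\lambda\sup_{[0,1]^2}|\psi|)]<\infty$ for every $\lambda>0$;
\item[(L4)] it is almost surely continuous at the origin.
\end{itemize}
Fix $b>1$, let $(\psi_k)_{k\ge0}$ be independent copies of $\psi$, and set
\[
h_n(x)=\sum_{k=0}^{n-1}\psi_k(b^kx),\qquad \T_\alpha=\Big\{x\in\R^2:\lim_{n\to\infty}\frac{h_n(x)}{n}=\alpha\Big\}.
\]
We refer to $\alpha$ as the thickness. By the law of large numbers, Lebesgue-almost every point has thickness $\EE[\psi(0)]$.

The standard examples are the layers
\begin{equation}\label{eq_ID}
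\psi(x)=\int_{\R^2\times[0,\log b)}f\big(e^s(x-y)\big)\,\Lambda(dy,ds).
\end{equation}
Here $f$ is a compactly supported Lipschitz function or the indicator function of a disc. The noise $\Lambda$ has control measure $m=e^{2s}\,dy\,ds$, and is the sum of a multiple of $m$, a multiple of a Gaussian white noise $W$, and an independent compound Poisson noise whose jumps have all exponential moments. If $f$ is radial and non-zero and $\Lambda$ is random, then $h_n$ approximates a field whose covariance is a multiple of $-\log|x-y|$ plus a continuous function.

Aru, Papon and Powell \cite{APP} proved that the $\gamma$-thick points of the planar GFF are totally disconnected for every $\gamma\neq0$. Their argument rests on the coupling of the GFF with nested $\mathrm{CLE}_4$, which has no known counterpart for general layers. Earlier, Ding and Zhang \cite{DZ} had ruled out long paths at a given positive thickness for certain Gaussian fields with widely separated scales. In sufficiently high dimension the picture is different: Ding, Gwynne and Zhuang \cite{DGZ} showed that the thick points of the log-correlated Gaussian field contain an unbounded path.

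A \emph{crossing} of a rectangle is a continuous path in it that joins two prescribed opposite sides. Our main result is the following.

\begin{theorem}\label{th_main}
For every layer $\psi$ and every $b>1$, there is a deterministic $\alpha_*=\alpha_*(\psi)\in\R$ such that almost surely:
\begin{itemize}
\item[(i)] every rectangle with sides parallel to the axes has a horizontal and a vertical crossing along which $h_n/n\to\alpha_*$ uniformly;
\item[(ii)] $\T_{\alpha_*}$ is connected and $\R^2\setminus\T_{\alpha_*}$ is totally disconnected.
\end{itemize}
In particular, the sets $\T_\alpha$, $\alpha\ne\alpha_*$, are all totally disconnected, and so is the set where $h_n/n$ has no limit.
\end{theorem}

We do not have a formula for $\alpha_*$ in general, but it can be identified in two regimes.

\begin{proposition}\label{prop_alpha}
Let $\psi$ be a layer.
\begin{itemize}
\item[(i)] For $\gamma,c\in\R$ and $A\in GL_2(\R)$, we have $\alpha_*(\gamma\,\psi\circ A+c)=\gamma\alpha_*(\psi)+c$. Hence $\alpha_*=0$ whenever $-\psi$ has the law of $\psi\circ A$ for some such $A$, and in particular for every centered Gaussian layer.
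\item[(ii)] There is $p=p(b)>0$ such that $\alpha_*=0$ if $\psi$ has range $1$ and vanishes identically on $[0,1]^2$ with probability at least $1-p$.
\item[(iii)] If $\chi$ is a continuous layer independent of $\psi$, then $|\alpha_*(\psi+\sigma\chi)-\alpha_*(\psi)|\le C|\sigma|$ for all $\sigma\in\R$, where $C$ depends only on $\chi$ and $b$.
\end{itemize}
\end{proposition}

When $f$ is radial and $\Lambda=W$, part (i) gives back the conclusion of \cite{APP}, up to the choice of regularisation (on this point see \cite{CH,Amb}). It also covers anisotropic and sign-changing kernels. On the other hand, that conclusion is not universal among planar log-correlated fields.

\begin{corollary}\label{cor_example}
Let $f\ge0$ be a non-zero smooth radial function supported in $B(0,1/2)$. In \eqref{eq_ID}, take $\Lambda=\theta m-\Pi+\sigma W$, where $\Pi$ is a Poisson process of intensity $\theta m$. Then $\psi$ is centered and has the same covariance as the Gaussian layer given by $\Lambda=(\theta+\sigma^2)^{1/2}W$. If $\theta>0$ is small, and $\sigma\ge 0$ is small depending on $\theta$, then $\alpha_*>0$. Thus points of positive thickness contain curves, while the full-measure set $\T_0$ is totally disconnected.
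\end{corollary}

\subsection{Application to multiplicative chaos}

Let $\gamma\in\R$ and $\varphi(\gamma)=\log\EE[e^{\gamma\psi(0)}]$. The measures $\exp(\gamma h_n(x)-n\varphi(\gamma))\,dx$ form a martingale, and almost surely converge vaguely to a measure $\mu$ \cite{Kah87}. A second moment computation shows that $\mu$ is non-trivial when, for instance, $\varphi(2\gamma)-2\varphi(\gamma)<2\log b$. The multifractal level sets of $\mu$ are
\[
E_s=\Big\{x\in\R^2:\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=s\Big\}.
\]
At exceptional points the thickness need not determine the local dimension, so the next statement is not a formal consequence of Theorem \ref{th_main}.

\begin{theorem}\label{th_chaos}
Suppose that $\mu$ is not almost surely zero, and let
\[
s_*=2+\frac{\varphi(\gamma)-\gamma\alpha_*}{\log b}.
\]
Almost surely, $E_{s_*}$ is connected and contains a horizontal and a vertical crossing of every rectangle with sides parallel to the axes, and $\R^2\setminus E_{s_*}$ is totally disconnected.
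\end{theorem}

The constant $\alpha_*$ also governs the exponential metric at low temperature. For $\xi>0$, let $D_n^\xi$ be the infimum of $\int_\pi e^{\xi h_n}|dx|$ over piecewise smooth horizontal crossings $\pi$ of $[0,1]^2$.

\begin{corollary}\label{cor_metric}
Almost surely, every limit point of $n^{-1}\log D_n^\xi$ lies in $[\xi\alpha_*-\log b,\ \xi\alpha_*+\log b]$.
\end{corollary}

It is customary to write $D_n^\xi=(b^{-n})^{1-\xi Q+o(1)}$. For the planar GFF, $Q$ is positive for all $\xi$ \cite{DGS}, and negative values were found in high dimension in \cite{DGZ}. Applied to the negative of the layer in Corollary \ref{cor_example}, Corollary \ref{cor_metric} shows that for a non-Gaussian field, every subsequential value of $Q$ can be negative for large $\xi$ already in the plane.

\subsection{Outline of the proof and further results}

As in \cite{APP}, total disconnectedness is obtained from barriers, namely curves all of whose points have one and the same thickness. In that paper the barriers are $\mathrm{CLE}_4$ loops. Here they have to be constructed, and the main step is a crossing estimate for finitely many layers.

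From now on, a \emph{parallelogram} always comes with a marked pair of opposite sides, which its crossings must join.

\begin{proposition}\label{prop_block}
Let $\psi$ be a continuous layer. There is $\alpha\in\R$ with the following property. For every $\eps>0$ and every finite family of parallelograms, there are arbitrarily large $L$ such that, with probability at least $1-\eps$, each member of the family has a crossing on which $|h_L-\alpha L|\le\eps L$.
\end{proposition}

This is a statement of Russo--Seymour--Welsh type. The usual theory uses positive association and lattice symmetries \cite{KST}, or Gaussian structure \cite{MRV}, and we have none of these. What we can afford instead is an error $o(L)$ in the height, and this has two consequences.

First, the height at which a parallelogram can be crossed is concentrated, because resampling a small fraction of the layers changes $h_L$ by a small multiple of $L$ everywhere. Crossings can therefore be glued by a union bound. Second, this height varies continuously under linear maps close to the identity, uniformly over all parallelograms, because a layer can be coupled with a slightly deformed copy of itself. The coupling is a block construction of the kind used for Ornstein's $\bar d$-distance \cite{Orn}. A small shear then turns long crossings in one direction into long crossings in two directions, and this replaces rotational symmetry.

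To pass to infinitely many layers, we use a recursive definition of good boxes in the manner of \cite{CCD}. Translation invariance and (L3) are both essential to the argument: we say nothing about cascades built on a fixed $b$-adic grid, or about heavy-tailed weights.

Section \ref{sec_cross} contains the proof of Proposition \ref{prop_block}. In Section \ref{sec_curves} we construct the curves, prove Theorems \ref{th_main} and \ref{th_chaos}, and finish with Proposition \ref{prop_alpha} and the two corollaries.

\section{All parallelograms are crossed at the same height}\label{sec_cross}

Throughout this section $\psi$ is a continuous layer, except in Lemma \ref{lem_bounds}. For a parallelogram $P$, let $P^*$ be the same parallelogram with the other pair of sides marked. For a continuous function $g$, set
\[
T(g,P)=\sup_{\pi\text{ crossing of }P}\ \min_\pi g.
\]
We will use planar duality in the form
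\begin{equation}\label{eq_dual}
T(g,P^*)=\inf_{\pi\text{ crossing of }P}\ \max_\pi g.
\end{equation}
One inequality holds because every crossing of $P$ meets every crossing of $P^*$. The other follows from uniform continuity and the Hex lemma on a fine triangulation of $P$.

To avoid extracting subsequences repeatedly, we fix a free ultrafilter $\U$ on $\mathbb N$. Proposition \ref{prop_block} is a consequence of the following lemma.

\begin{lemma}\label{lem_same}
There is $\alpha\in\R$ such that, for every parallelogram $P$, $T(h_L,P)/L\to\alpha$ in probability along $\U$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_block} given Lemma \ref{lem_same}]
Every set in $\U$ is infinite. Hence there are arbitrarily large $L$ such that, with probability at least $1-\eps$,
\[
T(h_L,P)>(\alpha-\eps/2)L\qquad\text{and}\qquad T(h_L,P^*)<(\alpha+\eps/2)L
\]
for all $P$ in the family. On this event, suppose that some $P$ has no crossing on which $|h_L-\alpha L|\le\eps L$. By \eqref{eq_dual} applied to $|h_L-\alpha L|$, there is a crossing of $P^*$ on which $|h_L-\alpha L|>\eps L/2$. By continuity, $h_L-\alpha L$ has a constant sign on it. A positive sign contradicts the second inequality above. A negative sign contradicts the first, since this path meets every crossing of $P$.
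\end{proof}

We prepare the proof of Lemma \ref{lem_same} with three auxiliary lemmas. They rely on the following elementary estimate. Let $Y_0,\dots,Y_{L-1}$ be independent non-negative random functions, and let $\delta\in(0,1]$ and $\lambda>0$. Suppose that $\EE[\exp(\lambda\sup_{B(x,\delta)}Y_k)]\le e^{c_k}$ for all $x$ and $k$. A bounded set $D$ can be covered by $C_D\delta^{-2}b^{2L}$ balls of radius $\delta b^{-L}$, and Markov's inequality on each ball gives
\begin{equation}\label{eq_chernoff}
\PP\Big(\sup_{x\in D}\sum_{k<L}Y_k(b^kx)>u\Big)\le C_D\,\delta^{-2}\,b^{2L}\exp\Big(\sum_{k<L}c_k-\lambda u\Big).
\end{equation}

\begin{lemma}\label{lem_bounds}
Let $\psi$ be any layer. There is $C_0=C_0(\psi,b)$ such that the following holds. For every bounded set $D$ and $\eps>0$, there are $\eta>0$ and $C<\infty$ such that for each $L$, outside an event of probability at most $Ce^{-L}$, all $x\in D$ satisfy:
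\begin{itemize}
\item[(a)] $\sum_{k<L}\sup_{B(b^kx,1)}|\psi_k|\le C_0L$;
\item[(b)] $\sum_{k\in I}|\psi_k(b^kx)|\le\eps L$ for every $I\subset\{0,\dots,L-1\}$ with $|I|\le\eta L$;
\item[(c)] $\sum_{k<L}\osc_{B(b^kx,\eta)}\psi_k\le\eps L$, where $\osc$ is the supremum minus the infimum;
\item[(d)] $|h_L(x)-h_L(y)|\le\eps L$ whenever $|x-y|\le L^2b^{-L}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is \eqref{eq_chernoff} with $\lambda=\delta=1$ and $C_0$ large. For (b) and (c), take $\lambda=(2\log b+3)/\eps$ and $u=\eps L$. The right-hand side of \eqref{eq_chernoff} is then at most $C_D\delta^{-2}e^{-2L}$ as soon as $\sum_k c_k\le L$.

For (b), take $\delta=1$ and $Y_k=|\psi_k|\mathbf 1_{k\in I}$. By (L3), $\sum_kc_k\le L$ if $\eta$ is small, and we sum over the at most $2^L$ sets $I$.

For (c), take $\delta=\eta$ and $Y_k(x)=\osc_{B(x,\eta)}\psi_k$. The supremum of $Y_k$ on $B(x,\eta)$ is at most $\osc_{B(x,2\eta)}\psi_k$. By (L1), (L3), (L4) and dominated convergence, we may take $c_k=1$ if $\eta$ is small.

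For (d), we may assume that $L$ is large. Apply (b) and (c) with $\eps/3$ to the $1$-neighbourhood of $D$. We have $|b^kx-b^ky|<\eta$ for all but $O(\log L)$ values of $k<L$. These values are handled by (b), at both $x$ and $y$, and the others by (c).
\end{proof}

Let $m_L(P)$ be a median of $T(h_L,P)$. By Lemma \ref{lem_bounds}(a), the sequence $m_L(P)/L$ is bounded, so we may define
\[
a(P)=\lim_{\U}\frac{m_L(P)}{L}\in[-C_0,C_0].
\]

\begin{lemma}\label{lem_conc}
For every $P$, $(T(h_L,P)-m_L(P))/L\to0$ in probability. In particular, $T(h_L,P)/L\to a(P)$ in probability along $\U$.
\end{lemma}

\begin{proof}
We work on the product space of $(\psi_0,\dots,\psi_{L-1})$, with the Hamming distance that counts the layers in which two configurations differ. Let $G$ be the event that Lemma \ref{lem_bounds}(b) holds on $D=P$. If two configurations in $G$ are at distance at most $\eta L$, then the corresponding fields differ by at most $2\eps L$ on $P$, and so do the values of $T$. Therefore the sets
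\[
G_-=G\cap\{T(h_L,P)\le m_L(P)\},\qquad G_+=G\cap\{T(h_L,P)\ge m_L(P)+3\eps L\}
\]
are at distance larger than $\eta L$.

The bounded differences inequality \cite{McD} says that a $1$-Lipschitz function of $L$ independent coordinates deviates by $t$ from its mean, in a given direction, with probability at most $e^{-2t^2/L}$. Applying it in both directions to the distance from $G_-$ yields $\PP(G_-)\PP(G_+)\le e^{-\eta^2L}$. Since $\PP(G)\to1$, we have $\PP(G_-)\ge1/3$ for large $L$, and hence $\PP(G_+)\to0$. Deviations below the median are treated in the same way.
\end{proof}

\begin{lemma}\label{lem_inv}
We have $a(P+x)=a(P)=a(P/b)$ for all $P$ and $x$. Moreover, for every $\eps>0$ there is $\eta>0$ such that
\[
|a(AP)-a(P)|\le\eps
\]
for every parallelogram $P$ and every linear map $A$ with $\|A-\mathrm{Id}\|\le\eta$.
\end{lemma}

\begin{proof}
Translation invariance follows from (L1). Next,
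\[
h_L(x/b)=\sum_{k<L}\psi_{k+1}(b^kx)+\psi_0(x/b)-\psi_L(b^{L-1}x).
\]
The sum has the law of $h_L$. By Lemma \ref{lem_bounds}(b), the other two terms are $o(L)$ in probability, uniformly on $P$. Thus $a(P/b)=a(P)$.

For the last claim, suppose that $\|A-\mathrm{Id}\|\le\eta\le1/2$. Then $\psi\circ A$ is stationary and has range $2\rho$. For $K$ large, consider the squares
\[
S_z=(K+3\rho)z+[0,K]^2,\qquad z\in\Z^2.
\]
The restrictions of $\psi$ to these squares are independent and identically distributed up to translation, and the same holds for $\psi\circ A$.

We build a coupling $(\chi,\chi')$ of $\psi\circ A$ and $\psi$ in three steps. On each $S_z$, place an independent translated copy of the pair $(\psi\circ A,\psi)|_{S_0}$. This gives each of $\chi,\chi'$ the correct law on $\bigcup_zS_z$. Then extend each of them to the plane according to its regular conditional law. Finally, translate both by the same independent uniform vector in $[0,K+3\rho]^2$, which by stationarity does not affect the marginals.

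Let $M_x=\sup_{B(x,1)}|\chi-\chi'|$. The ball $B(x,1)$ lies in one of the translated squares except with probability $C_\rho/K$. Hence, for all $x$ and $t>0$,
\[
\PP(M_x>t)\le\frac{C_\rho}{K}+\PP\Big(\sup_{S_0}|\psi\circ A-\psi|>t\Big).
\]
For fixed $K$ and $t$, the last term tends to $0$ as $\eta\to0$, uniformly in $A$, by continuity of $\psi$. Let $\lambda=(2\log b+2)/\eps$. By (L3), $\EE[e^{2\lambda M_x}]$ is bounded independently of $x$, $K$ and $A$, so that
\[
\EE[e^{\lambda M_x}]\le e^{\lambda t}+C\,\PP(M_x>t)^{1/2}.
\]
Choosing $t$ small, then $K$ large, then $\eta$ small, we make this at most $e$. None of these choices involves $P$.

Now let $(\chi_k,\chi_k')$ be independent copies of the coupling. By \eqref{eq_chernoff}, the fields $\sum_{k<L}\chi_k(b^kx)$ and $\sum_{k<L}\chi'_k(b^kx)$ differ by at most $\eps L$ on $P$, with probability at least $1-C_Pe^{-L}$. They have the laws of $h_L\circ A$ and $h_L$ respectively. Since $T(h_L\circ A,P)=T(h_L,AP)$, Lemma \ref{lem_conc} completes the proof.
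\end{proof}

We can now show that $a$ is constant.

\begin{proof}[Proof of Lemma \ref{lem_same}]
Say that $P_1,\dots,P_J$ \emph{span} $P$ if, whenever one crossing of each $P_j$ is chosen, their union contains a crossing of $P$. In that case $T(g,P)\ge\min_jT(g,P_j)$ for every continuous $g$. By \eqref{eq_dual}, also $T(g,P^*)\le\max_jT(g,P_j^*)$. Lemma \ref{lem_conc} therefore gives
\begin{equation}\label{eq_span}
a(P)\ge\min_ja(P_j),\qquad a(P^*)\le\max_ja(P_j^*).
\end{equation}
Let $H_t=[-t,t]\times[-1,1]$, with its vertical sides marked, and put
\[
u(t)=a(H_t),\qquad v(t)=a(H_t^*).
\]
The function $u$ is non-increasing and $v$ is non-decreasing. Both are bounded, and both are continuous on $(0,\infty)$ by Lemma \ref{lem_inv}.

\medskip\noindent\emph{Step 1: every parallelogram $P$ satisfies}
\begin{equation}\label{eq_sandwich}
u(\infty)\le a(P)\le v(\infty)\qquad\text{\emph{and}}\qquad v(0+)\le a(P)\le u(0+).
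\end{equation}
Fix $\eps>0$, and let $A(x_1,x_2)=(x_1,x_2+\eta x_1)$ with $\eta$ as in Lemma \ref{lem_inv}. By that lemma, every translate $R$ of $b^{-j}H_t$ or of $b^{-j}AH_t$, for any $j\ge0$ and $t>0$, satisfies
\[
a(R)\ge u(\infty)-\eps,\qquad a(R^*)\le v(\infty)+\eps.
\]
Consider the open strip bounded by the lines containing the unmarked sides of $P$. Inside it, draw a polygonal line that starts strictly beyond one marked side and ends strictly beyond the other, with segments alternately parallel to $e_1$ and $Ae_1$. This is possible because these two vectors are linearly independent. Prolong the segments slightly, so that consecutive ones cross at interior points.

Now thicken each segment into a parallelogram $R$ as above, with $j$ large and with $t$ determined by the length of the segment. Crossings of consecutive parallelograms must meet, since they traverse the common part of the two between different pairs of opposite sides. These parallelograms therefore span $P$. Letting $\eps\to0$ in \eqref{eq_span}, we obtain $a(P)\ge u(\infty)$ and $a(P^*)\le v(\infty)$. As $P$ is arbitrary, this is the first half of \eqref{eq_sandwich}.

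The second half is the same argument with the two coordinates exchanged. Indeed, $[-1,1]\times[-b^j,b^j]=b^jH_{b^{-j}}$, so the limits associated with long vertical rectangles are $v(0+)$ and $u(0+)$.

\medskip\noindent\emph{Step 2: either $u(\infty)\ge v(\infty)$ or $v(0+)\ge u(0+)$.}
The first alternative holds if $u>v$ everywhere, and the second holds if $u<v$ everywhere. Otherwise, by continuity, $u(t_0)=v(t_0)$ for some $t_0$.

Let $t>t_0$. Consecutive rectangles in the sequence $H_t+2j(t-t_0)e_1$, $j\in\Z$, overlap in translates of $H_{t_0}$. Horizontal crossings of these rectangles are joined together by vertical crossings of the overlaps. Hence every $H_s$ is spanned by finitely many translates of $H_t$ and $H_{t_0}^*$, and \eqref{eq_span} gives
\[
u(s)\ge\min\{u(t),v(t_0)\},\qquad v(s)\le\max\{v(t),u(t_0)\}.
\]
Letting $t\downarrow t_0$ and then $s\to\infty$, we find $u(\infty)\ge u(t_0)\ge v(\infty)$.

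\medskip
By Step 2, one of the two intervals in \eqref{eq_sandwich} is a single point. Thus $a$ is constant, and we conclude by Lemma \ref{lem_conc}.
\end{proof}

\section{The connected level set and its consequences}\label{sec_curves}

In this section $\psi$ is a general layer. Replacing it by $\psi(\rho\,\cdot)$, we may assume that it has range $1$. Rectangles have sides parallel to the axes. Distances between sites of $\Z^2$ are taken in the supremum norm, and a $*$-path is a self-avoiding path with steps of length one in this norm.

\subsection{A nested construction of curves}

Let $0=n_0<n_1<\cdots$ be integers, and set $L_i=n_{i+1}-n_i$ and $r_i=b^{-n_i}$. To a site $z\in\Z^2$ of \emph{generation} $i$ we attach the squares
\[
K_i(z)=r_i\big(z+[-\tfrac52,\tfrac52]^2\big)\subset Q_i(z)=r_i\big(z+(-4,4)^2\big).
\]
Suppose that we are given random sets $F_i\subset\R^2$ and events $M_i(z)$. We assume that they are \emph{local}: $F_i\cap Q_i(z)$ and $M_i(z)$ are determined by the functions $x\mapsto\psi_k(b^kx)$, $k\ge n_i$, on $r_i(z+[-\frac92,\frac92]^2)$.

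Let $\mathcal C_i(z)$ be the event that both rectangles
\[
r_i\big(z+[-2,2]\times[-\tfrac14,\tfrac14]\big)\qquad\text{and}\qquad r_i\big(z+[-\tfrac14,\tfrac14]\times[-2,2]\big)
\]
have a lengthwise crossing whose $L_i^2r_{i+1}$-neighbourhood is contained in $F_i$.

\begin{lemma}\label{lem_nested}
There are $p_0>0$ and $L_*<\infty$, depending only on $b$, with the following property. Suppose that $L_i\ge L_*$ and $\PP(\mathcal C_i(z)\cap M_i(z))\ge1-p_0/2$ for all $i$ and $z$. Then almost surely, for every rectangle and each of the two directions, there are a crossing $\pi$ and an index $i_0$ such that for all $x\in\pi$ and $i\ge i_0$, there is a site $z$ for which
\begin{equation}\label{eq_nested}
x\in K_i(z),\qquad M_i(z)\text{ holds},\qquad Q_i(z)\subset\bigcap_{i_0\le l<i}F_l .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Good sites.} The horizontal \emph{arm} of a site $z$ of generation $i$ is $r_i(z+[-\frac52,\frac52]\times[-\frac12,\frac12])$. Its two \emph{ends} are the squares of side $r_i$ at its extremities. The vertical arm and its ends are defined in the same way.

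Declare all sites of generation $N$ to be $N$-good. For $i<N$, a site $z$ of generation $i$ is $N$-good if $M_i(z)$ holds and, for each of its two arms $R$, there is a nearest-neighbour path of $N$-good sites of generation $i+1$ such that:
\begin{itemize}
\item the squares $Q_{i+1}$ of these sites are all contained in $R\cap F_i$;
\item the first and the last of these squares lie in opposite ends of $R$.
\end{itemize}
These events decrease with $N$. A site is \emph{good} if it is $N$-good for all large $N$. There are only finitely many candidate paths, so a good site has two such paths made of good sites. We fix one for each arm, and call their sites the \emph{children} of $z$.

\medskip\noindent\emph{Two percolation estimates.}
By locality, the events of being $N$-good, or good, are independent for sites of one generation at mutual distance at least $11$. Any $q$ distinct sites contain at least $q/441$ such sites. Put $p_0=(16b^2)^{-441}$. If each site of a generation is bad with probability at most $p_0$, then
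\begin{equation}\label{eq_peierls}
\PP(\text{a $*$-path of $q$ bad sites starts at a given site})\le8^qp_0^{q/441}=(2b^2)^{-q}.
\end{equation}

We also use a deterministic fact.
\begin{itemize}
\item[$(\star)$] Let $\pi$ be a horizontal crossing of a lattice rectangle $\Lambda_0$ that stays at distance at least $q+2$ from its top and bottom. If no $*$-path of $q$ bad sites starts in $\Lambda_0$, then $\Lambda_0$ is crossed horizontally by a nearest-neighbour path of sites that are not bad and lie within distance $q+1$ of $\pi$.
\end{itemize}
Indeed, otherwise lattice duality gives a $*$-path from top to bottom, each site of which is either bad or farther than $q+1$ from $\pi$. Its linear interpolation meets $\pi$, so one of its sites is within distance $1$ of $\pi$. This site and the next $q-1$ are then all bad, a contradiction.

\medskip\noindent\emph{Most sites are good.}
We show by downward induction on $i$ that a site of generation $i$ fails to be $N$-good with probability at most $p_0$. This is trivial for $i=N$. Assume it for generation $i+1$, and call a site of that generation bad if it is not $N$-good.

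At most $81b^{2L_i}$ points of $r_{i+1}\Z^2$ lie in $Q_i(z)$. By \eqref{eq_peierls}, the probability that a $*$-path of $L_i$ bad sites starts at one of them is at most $81\cdot2^{-L_i}$. This is at most $p_0/2$ if $L_*$ is large.

Suppose that there is no such $*$-path, and that $\mathcal C_i(z)\cap M_i(z)$ holds. Let $\Lambda_0$ be a rectangle of $r_{i+1}\Z^2$ that approximates $r_i(z+[-\frac74,\frac74]\times[-\frac38,\frac38])$ to within one lattice spacing. Apply $(\star)$ in $\Lambda_0$, with $q=L_i$, to a piece of the horizontal crossing provided by $\mathcal C_i(z)$. The squares $Q_{i+1}$ of the resulting path lie within Euclidean distance $\sqrt2(L_i+5)r_{i+1}$ of that crossing. If $L_*$ is large, they are therefore contained in $F_i$ and in the horizontal arm, and the first and last lie in its two ends. The vertical arm is treated in the same way, so $z$ is $N$-good. This completes the induction. Letting $N\to\infty$, every site is good with probability at least $1-p_0$.

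\medskip\noindent\emph{A continuum in each good site.}
Let $z$ be a good site of generation $i$. For $j\ge i$, let $\Gamma_j(z)$ be the union of the squares $K_j$ of its descendants of generation $j$, with $\Gamma_i(z)=K_i(z)$. These compact sets decrease with $j$. We claim that $\Gamma_j(z)$ is connected, and that it meets $\Gamma_j(z')$ whenever $z'$ is a good nearest neighbour of $z$.

This is clear when $i=j$, and we again argue by downward induction on $i$. By the induction hypothesis, the part of $\Gamma_j(z)$ that comes from the path in a given arm is a connected finite union of squares. It lies in that arm and meets both of its ends. If $z'\in\{z,z\pm e_1\}$, the horizontal part for $z$ crosses the square $r_i(z'+[-\frac12,\frac12]^2)$ horizontally, and the vertical part for $z'$ crosses it vertically. Hence they intersect. The case $z'=z\pm e_2$ is symmetric, and the claim follows.

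Consequently $\Gamma(z)=\bigcap_j\Gamma_j(z)$ is a continuum, and $\Gamma(z)\cap\Gamma(z')\neq\emptyset$ for good neighbours. For each $j$, the set $\Gamma(z)$ is the union of the finitely many continua attached to its descendants of generation $j$, and these have diameter at most $8r_j$. By Sierpi\'nski's theorem, a continuum that is a finite union of subcontinua of arbitrarily small diameter is locally connected, and hence path-connected \cite[Chapter VIII]{Nad}. Moreover, every $x\in\Gamma(z)$ satisfies \eqref{eq_nested} with $i_0$ equal to the generation of $z$. To see this, take a descendant whose continuum contains $x$, and note that the square $Q$ of a child lies in both the square $Q$ and the set $F$ of its parent.

\medskip\noindent\emph{Crossing a rectangle.}
Now call a site bad if it is not good, and let $D$ be a disc. By \eqref{eq_peierls}, the probability that a $*$-path of $n_i$ bad sites of generation $i$ starts in $D$ is at most $C_D2^{-n_i}$. By the Borel--Cantelli lemma, almost surely, for every disc this happens for only finitely many $i$.

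Given a rectangle, take $i_0$ large and apply $(\star)$ in generation $i_0$, with $q=n_{i_0}$, to the midline of the rectangle, slightly prolonged. Since $n_ir_i\to0$, we obtain a nearest-neighbour path of good sites that stays arbitrarily close to this line. The union of their continua is path-connected and contains the required crossing.
\end{proof}

The topological conclusions will come from the following observation.

\begin{lemma}\label{lem_top}
If $E\subset\R^2$ contains a horizontal and a vertical crossing of every rectangle, then $E$ is connected and $\R^2\setminus E$ is totally disconnected.
\end{lemma}

\begin{proof}
Let $x\ne y$ be points outside $E$, and take a square annulus that separates them. Lengthwise crossings of its four sides form a compact subset of $E$ that meets every path from $x$ to $y$. Thus $x$ and $y$ lie in different components of the open complement of this set, and no connected subset of $\R^2\setminus E$ contains both.

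Next, let $E'$ be the union of all non-constant paths in $E$. It is dense in $\R^2$. Given two such paths, take a square that contains both, and cut it into thin horizontal strips and also into thin vertical strips. Lengthwise crossings of all these strips form a path-connected subset of $E'$. If the strips are thin enough, each of the two paths traverses the width of some strip, and so meets this subset. Hence $E'$ is path-connected. Since $E'\subset E\subset\overline{E'}$, the set $E$ is connected.
\end{proof}

\subsection{Proof of Theorem \ref{th_main}}\label{subsec_main}

By Lemma \ref{lem_top}, it suffices to prove (i). Let $\psi^{(j)}$ be the convolution of $\psi$ with a smooth probability density supported in $B(0,\frac1{2j})$. This is a continuous layer. Write $h^{(j)}_L$ for the corresponding sums, and let $\alpha_j$ be the constant given by Proposition \ref{prop_block} for $\psi^{(j)}$. Lemma \ref{lem_bounds}(a) for $\psi$ shows that $|\alpha_j|\le C_0$. After passing to a subsequence of mollifiers and relabelling, we may assume that $\alpha_j$ converges, and we call the limit $\alpha_*$.

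By Proposition \ref{prop_block} and Lemma \ref{lem_bounds}(a) and (d), for each $j$ we can choose $\ell_j\ge L_*$ such that the following has probability at least $1-p_0/4$. Both $[-2,2]\times[-\frac14,\frac14]$ and $[-\frac14,\frac14]\times[-2,2]$ have a lengthwise crossing, on whose $\ell_j^2b^{-\ell_j}$-neighbourhood
\begin{equation}\label{eq_choice}
|h^{(j)}_{\ell_j}(x)-\alpha_j\ell_j|\le\frac{\ell_j}{j},\qquad\sum_{k<\ell_j}|\psi^{(j)}_k(b^kx)|\le C_0\ell_j .
\end{equation}
Let $j(i)$ increase to infinity so slowly that $L_i:=\ell_{j(i)}=o(i)$. This defines $(n_i)$, and $L_i=o(n_i)$. For $n_i\le k<n_{i+1}$, put $\tilde\psi_k=\psi_k^{(j(i))}$, and let $\tilde h_n(x)=\sum_{k<n}\tilde\psi_k(b^kx)$. The mollification radii tend to zero, so Lemma \ref{lem_bounds}(c) and the Borel--Cantelli lemma give
\begin{equation}\label{eq_moll}
\sup_{D}|h_n-\tilde h_n|=o(n)\quad\text{almost surely, for every bounded }D.
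\end{equation}

Let $F_i$ be the set of points $x$ such that
\[
\big|\tilde h_{n_{i+1}}(x)-\tilde h_{n_i}(x)-\alpha_{j(i)}L_i\big|\le\frac{L_i}{j(i)}\qquad\text{and}\qquad\sum_{n_i\le k<n_{i+1}}|\tilde\psi_k(b^kx)|\le C_0L_i .
\]
These sets are local. By scaling, stationarity and \eqref{eq_choice}, $\PP(\mathcal C_i(z))\ge1-p_0/4$. We apply Lemma \ref{lem_nested}, taking each $M_i(z)$ to be the sure event.

Fix $i_0$ and a bounded set $D$. The first $n_{i_0}$ layers are bounded on $D$. Summing the first condition in the definition of $F_l$ over $i_0\le l<i$, and using $\alpha_{j(l)}\to\alpha_*$ together with \eqref{eq_moll}, we obtain
\begin{equation}\label{eq_uniform}
\sup\Big\{|h_{n_i}(x)-\alpha_*n_i|:\ x\in D\cap\bigcap_{i_0\le l<i}F_l\Big\}=o(n_i).
\end{equation}
By \eqref{eq_nested}, a crossing $\pi$ given by Lemma \ref{lem_nested} lies in $F_i$ for every $i\ge i_0$. On $\pi$, the second condition in the definition of $F_i$ gives $|\tilde h_n-\tilde h_{n_i}|\le C_0L_i=o(n_i)$ for $n_i\le n\le n_{i+1}$. Together with \eqref{eq_moll} and \eqref{eq_uniform}, this shows that $h_n/n\to\alpha_*$ uniformly on $\pi$. \qed

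\medskip
Horizontal and vertical crossings of a square intersect, so at most one number can have property (i). In particular, $\alpha_*$ does not depend on the choices made above.

\subsection{Proof of Theorem \ref{th_chaos}}

Let $\mu^{(n)}$ be the chaos built from the functions $x\mapsto\psi_k(b^kx)$, $k\ge n$. Then $b^{2n}\mu^{(n)}(b^{-n}\,\cdot)$ has the law of $\mu$, and almost surely
\begin{equation}\label{eq_factor}
\mu(dx)=e^{\gamma h_n(x)-n\varphi(\gamma)}\,\mu^{(n)}(dx).
\end{equation}
Discontinuities of $h_n$ cause no difficulty in this passage to the limit. By (L1) and (L4) they form a Lebesgue-null set. This set is independent of $\mu^{(n)}$, whose mean is at most Lebesgue measure, so it is also $\mu^{(n)}$-null.

Let $V=(-\frac12,\frac12)^2$. By \eqref{eq_factor}, $\{\mu(V)>0\}$ is a tail event of the sequence $(\psi_k)$. It has positive probability, since $\mu$ is stationary and not almost surely zero. Hence it has probability one. We can therefore choose a constant $\kappa$ such that the local events
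\[
M_i(z)=\big\{\mu^{(n_i)}(Q_i(z))\le\kappa r_i^2\big\}\cap\big\{\mu^{(n_i)}(r_i(z+V))\ge\kappa^{-1}r_i^2\big\}
\]
have probability at least $1-p_0/4$. We apply Lemma \ref{lem_nested} with these events, and with the sequence $(n_i)$ and the sets $F_i$ of Section \ref{subsec_main}.

Let $x$ belong to one of the resulting crossings, and let $z$ be as in \eqref{eq_nested}. Then $B(x,r_i)\subset Q_i(z)$ and $r_i(z+V)\subset B(x,5r_i)$. By \eqref{eq_uniform}, $h_{n_i}=\alpha_*n_i+o(n_i)$ throughout $Q_i(z)$. It follows from \eqref{eq_factor} that
\[
\mu(B(x,r_i))\le r_i^{s_*+o(1)},\qquad\mu(B(x,5r_i))\ge r_i^{s_*+o(1)} .
\]
Since $\log r_{i+1}/\log r_i\to1$, monotonicity in the radius gives $x\in E_{s_*}$. We conclude by Lemma \ref{lem_top}. \qed

\subsection{Proofs of Proposition \ref{prop_alpha} and Corollaries \ref{cor_example} and \ref{cor_metric}}

\begin{proof}[Proof of Proposition \ref{prop_alpha}]
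(i) The layer $\gamma\,\psi\circ A+c$ gives the sums $\gamma h_n\circ A+cn$. Its level set of thickness $\gamma\alpha_*(\psi)+c$ thus contains $A^{-1}\T_{\alpha_*(\psi)}$, and in particular contains a non-constant path. By Theorem \ref{th_main}(ii), this identifies its constant. If $-\psi$ has the law of $\psi\circ A$, we get $-\alpha_*=\alpha_*$.

(ii) Take $L_i=L_*$ for all $i$, let each $M_i(z)$ be the sure event, and let $F_i$ be the set of $x$ such that $\psi_k(b^kx)=0$ for all $n_i\le k<n_{i+1}$. A union bound shows that $Q_i(z)\subset F_i$ with probability at least $1-CL_*b^{2L_*}p$. On this event $\mathcal C_i(z)$ holds. If $p$ is small, Lemma \ref{lem_nested} therefore provides crossings along which $h_n$ is bounded. Hence $\alpha_*=0$.

(iii) Build the two cascades from the same sequence $(\psi_k)$. A horizontal crossing of $[0,1]^2$ given by Theorem \ref{th_main} for one of them meets a vertical crossing for the other. At a common point $x$,
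\[
|\alpha_*(\psi+\sigma\chi)-\alpha_*(\psi)|=\lim_{n\to\infty}\frac{|\sigma|}{n}\Big|\sum_{k<n}\chi_k(b^kx)\Big|\le C_0(\chi,b)\,|\sigma|,
\]
by Lemma \ref{lem_bounds}(a) and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_example}]
The two noises are centered and have the same covariance $(\theta+\sigma^2)m$, which gives the first assertion. Write $\psi=\theta c-\zeta+\sigma\chi$. Here $c=\log b\int f>0$, and $\zeta$ and $\chi$ are the layers \eqref{eq_ID} associated with $\Pi$ and $W$ respectively. The layer $\zeta$ has range $1$, and it vanishes on $[0,1]^2$ with probability at least $1-C\theta$. For small $\theta$, parts (i) and (ii) of Proposition \ref{prop_alpha} give $\alpha_*(\theta c-\zeta)=\theta c$. Part (iii) then gives $\alpha_*(\psi)\ge\theta c-C\sigma$, which is positive for small $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_metric}]
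Let $\pi_h$ and $\pi_v$ be a horizontal and a vertical crossing of $[0,1]^2$ as in Theorem \ref{th_main}(i). By Lemma \ref{lem_bounds}(d) and the Borel--Cantelli lemma, $h_n=\alpha_*n+o(n)$ uniformly on their $2b^{-n}$-neighbourhoods.

Divide $[0,1]^2$ into $\lceil b^n\rceil^2$ equal squares. Those that meet $\pi_h$ contain a polygonal horizontal crossing of length at most $Cb^n$. Therefore $D_n^\xi\le b^ne^{\xi\alpha_*n+o(n)}$. Conversely, every horizontal crossing meets $\pi_v$, and so has length at least $b^{-n}/2$ within distance $b^{-n}$ of $\pi_v$. Therefore $D_n^\xi\ge b^{-n}e^{\xi\alpha_*n+o(n)}$.
\end{proof}

\end{document}
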